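# Shared Functions as Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the equivalence on λ-terms induced by the standard encoding of call-by-need into the Asynchronous Local π-calculus. It is equality of *sharing trees*: Lévy–Longo trees that also record which nodes are computed only once, and within which scope. The answer is the same for barbed congruence, contextual equivalence, bisimilarity and trace equivalence.

The trees also have a meaning inside the pure λ-calculus. Up to two explicit simplifications, two terms have the same tree exactly when, under call-by-need, they perform the same number of interaction steps in every context. This is a full abstraction theorem for a cost semantics of lazy evaluation.

## Introduction

Milner's translations of functions into processes [15] raise a basic question: which λ-terms become equivalent processes? For call-by-name, Sangiorgi showed that they are the terms with the same Lévy–Longo tree [17]. For call-by-value, Durier, Hirschkoff and Sangiorgi obtained Lassen's eager trees with η [10], taking as target the Internal or the Asynchronous Local π-calculus, ALπ [8].

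The third classical strategy is call-by-need [3, 11], on which lazy languages are based. Its encoding has long been known [7, 19]. Sangiorgi studied it in ALπ and showed that some instances of β are valid while β in general is not [18]. To our knowledge the induced equivalence has not been characterised.

The obstacle is state. Under the other two strategies, the branches of a tree can be explored independently. Under call-by-need, exploring one branch changes the behaviour of others. The terms
$$(\lambda z.\,f\,z\,z)(x\,y)\qquad\text{and}\qquad f\,(x\,y)\,(x\,y)$$
have the same Lévy–Longo tree, but if $f$ inspects both arguments, the first calls $x$ once and the second twice. A π-calculus observer can moreover keep many requests open at once, and can answer a request several times.

We show that this state is captured exactly by a static decoration of the Lévy–Longo tree. The decoration has three parts:

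- a partition of the application and variable nodes, telling which are the same computation;
- for each class, the abstraction whose invocation creates a new copy of it;
- a mark on the abstractions that hand their continuation directly to the observer.

There are two main results.

1. Two terms have equivalent encodings iff they have the same sharing tree (Theorem 4.4). The encoding is the published one, without modification.
2. Forget the marks and the sharing of variable nodes. The resulting *reduced* trees are equal iff the terms have the same interaction cost in all pure contexts, iff their encodings are equivalent once variables are memoised (Theorem 5.1).

Thus, for that variant of the encoding, what arbitrary concurrent observers can distinguish is precisely what can be distinguished by counting interaction steps in sequential lazy programs.

The proofs give every subcomputation an address that does not depend on the order of evaluation. The state of a process then becomes a record of progress through a structure fixed in advance.

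**Further related work.** Describing sharing by labels goes back to Lévy [12], and Balabonski developed it for lazy strategies [4]. Our scopes are akin to those in the λ-graphs of Ariola and Blom [2]. The machine of Section 3 is in the style of operational game semantics [9]. Normal-form bisimulations for explicit state are studied in [6].

Interaction cost is due to Accattoli, Lancelot, Manzonetto and Vanoni, who proved that for head reduction it induces Böhm-tree equality [1]; see also [13]. Theorem 5.1 is a call-by-need counterpart, and its proof adapts Böhm's tupling technique [5]. The improvement theory of Moran and Sands [16] counts all evaluation steps and is a different relation.

**Structure of the paper.** Section 1 presents the calculi and Section 2 the trees. Section 3 analyses the encoding. Section 4 proves full abstraction, and Section 5 treats interaction cost.

## 1 Background material

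### 1.1 The call-by-need λ-calculus

Terms are $M ::= x \mid \lambda x.M \mid MN$. We write $I$ for $\lambda x.x$ and $\Omega$ for $(\lambda x.xx)(\lambda x.xx)$.

A *root* $\rho$ is a token, to which a variable $y_\rho$ and a name $p_\rho$ are attached. The variables $y_\rho$, and the free variables of the terms under study, are *external*. An *address* is a root followed by a word over $\{0,1,2\}$.

A *task* is a triple $\theta=\langle M,\eta,a\rangle$, where $a$ is an address and $\eta$ maps variables to tasks or to external variables. A task whose term is an abstraction is a *closure*. We use two operations.

- For a closure $k=\langle\lambda x.B,\eta,b\rangle$, let $k[\xi,a]=\langle B,\eta[x\mapsto\xi],a\rangle$.
- For an application $\theta=\langle MN,\eta,a\rangle$, the *function part* is $\theta0=\langle M,\eta,a0\rangle$ and the *argument* is $\theta1=\langle N,\eta,a1\rangle$.

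The *value* of a task is itself a task, either a closure or a *cell*. Cells are *queries* and *calls*. The relation $\theta\Downarrow V$ is defined inductively:

1. If $k$ is a closure, then $k\Downarrow k$.
2. Let $\theta=\langle x,\eta,a\rangle$. If $\eta(x)$ is an external variable $y$, then $\theta\Downarrow\theta$, and $\theta$ is a query of $y$. If $\eta(x)$ is a task and $\eta(x)\Downarrow V$, then $\theta\Downarrow V$.
3. Let $\theta$ be an application with address $a$. If $\theta0$ has a cell $c$ as value, then $\theta\Downarrow\theta$, and $\theta$ is a call with *head* $c$. If $\theta0$ has a closure $k$ as value, put $\theta2=k[\theta1,a2]$; if $\theta2\Downarrow V$, then $\theta\Downarrow V$.

Without addresses this is call-by-name evaluation of open terms. Call-by-need executes the tasks of the same derivation, but each of them only once.

Each root in use has one *root task*. This is either the *initial task* $\langle M,\mathrm{id},\rho\rangle$, or $k[y_\rho,\rho]$ for a closure $k$ generated before $\rho$ came into use. We only consider tasks generated from root tasks by $\theta\mapsto\theta0,\theta1,\theta2$. Their values and the tasks in their environments are again of this kind.

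The *chain* of a cell lists the cell, its head, the head of its head, and so on. It is finite and ends in a query. A cell is *direct* if its address has the form $\rho2^n$. A task $\theta$ *needs* the tasks reachable from it, in zero or more steps, through $\theta\to\theta0$, $\theta\to\theta2$ and $\langle x,\eta,a\rangle\to\eta(x)$.

**Lemma 1.1.**

1. A task has at most one value and is determined by its address. It mentions only its own root and the roots mentioned by the corresponding root task.
2. A direct cell is never the value of a function part or of an argument.
3. If the value of $\theta$ is a cell, the cells needed by $\theta$ are those of its chain. Otherwise $\theta$ needs no cell.

*Proof.* Part (1) is by induction on derivations and on the generation of tasks. For (2), the value of $\theta$ has the form $\theta2^n$, or $\xi2^n$ for an argument $\xi$.

For (3), the cells of the chain occur in the derivation, so they are needed. Conversely, suppose that $\theta$ needs a cell $c$. We show by induction on the path that $\theta$ has a cell as value and that its chain contains $c$. This is clear if $\theta=c$. If the first step leads to $\theta2$ or $\eta(x)$, then $\theta$ has the same value as that task. If it leads to $\theta0$, then $\theta$ is a call whose head is the value of $\theta0$. ∎

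### 1.2 The calculus ALπ

Processes of the sorted polyadic ALπ are
$$P::=0\mid \bar a\langle\tilde b\rangle\mid a(\tilde b).P\mid\ !a(\tilde b).P\mid (P\,|\,P)\mid \nu a\,P,$$
where a received name is never the subject of an input.

Two processes are *contextually equivalent* if, in every context, they can eventually output on the same names. *Barbed congruence*, written $\cong$, also requires reductions to be matched as in a weak bisimulation.

We use the transition system of Merro and Sangiorgi [14]. A *link* is $h\triangleright b=\ !h(\tilde x).\bar b\langle\tilde x\rangle$. The τ-steps are the usual ones, and inputs carry fresh names. An ordinary output $(\nu\tilde d)\bar a\langle\tilde b\rangle$ from $P$ to $P'$ is replaced by
$$P\xrightarrow{\ \bar a(\tilde h)\ }\nu\tilde d\,(P'\mid\tilde h\triangleright\tilde b),\qquad\tilde h\text{ fresh}.$$
We call $h_i$ a *handle* for $b_i$. Weak bisimilarity $\approx$ and weak traces refer to this system. Both are invariant under injective renaming, so one choice of fresh names for each action suffices.

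The following is the only result on processes that we import.

**Theorem 1.2** ([14], in the form stated in [8]). On processes that use no free name in input and are image-finite up to $\approx$, the relations $\cong$ and $\approx$ coincide.

## 2 Tree semantics for call-by-need

**Definition 2.1 (Sharing tree).** The possibly infinite tree $T(\theta)$ is:

- a leaf $\bot$, if $\theta$ has no value;
- a node $\lambda y_\rho$ with child $T(k[y_\rho,\rho])$, if $\theta$ has a closure $k$ as value; the root $\rho$ is the position of this node;
- a leaf $y$ labelled with the address of $c$, if $\theta\Downarrow c$ and $c$ is a query of $y$;
- an application node labelled with the address of $c$, with children $T(c0)$ and $T(c1)$, if $\theta\Downarrow c$ and $c$ is a call.

The *sharing tree* $\mathrm{ST}(M)$ consists of a node *top*, which provides the initial root, above the tree of the initial task of $M$.

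The *owner* of a labelled node is the λ-node or top whose root begins the label. A λ-node or top is *marked* if its child is labelled by a direct cell.

Two sharing trees are *equal* if they have the same underlying tree, owners and marks, and their labels induce the same partition of the nodes. The *reduced* tree is obtained by forgetting the marks, and the labels and owners of variable leaves.

The underlying tree is the Lévy–Longo tree, written with binary applications. By Lemma 1.1(1), the owner of a node is one of its ancestors.

**Example 2.2.** In each row the two terms are β-convertible but have different sharing trees.

| First term | Second term | Difference | Reduced trees |
|---|---|---|---|
| $(\lambda z.fzz)(xy)$ | $f(xy)(xy)$ | only the first shares the two calls of $x$ | differ |
| $(\lambda zu.zu)(xy)$ | $\lambda u.xyu$ | the call $xy$ is owned by top, respectively by $\lambda u$ | differ |
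| $(\lambda z.zz)x$ | $xx$ | only the first shares the two queries | equal |
| $Ix$ | $x$ | top is marked only in the second | equal |

Owners can be traded for more branching. The *unfolded tree* $U(M)$ is defined like $\mathrm{ST}(M)$, except that a λ-node at position $\pi$ has one child for every $i\in\mathbb N$, built with root $(\pi,i)$. Unfolded trees are equal if they have the same underlying tree, partition and marks.

**Lemma 2.3.** $\mathrm{ST}(M)=\mathrm{ST}(N)$ iff $U(M)=U(N)$. The same holds for reduced trees.

*Proof.* A node of $U(M)$ is a node of $\mathrm{ST}(M)$ together with an index for each λ-node above it. Two such nodes have the same label iff their projections have the same label, and their indices agree at the owner and at all λ-nodes above the owner. Hence $\mathrm{ST}(M)$ determines $U(M)$.

Conversely, taking all indices equal to $0$ recovers the underlying tree, the partition and the marks. The owner of a node is the deepest λ-node at which a change of index changes the label, or top if there is none. ∎

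## 3 The encoding

### 3.1 Definition

The call-by-need encoding [18, 19] is
$$
\begin{aligned}
[\![x]\!]p&=\bar x\langle p\rangle\\
[\![\lambda x.M]\!]p&=\nu v\,\big(\bar p\langle v\rangle\mid\ !v(x,q).[\![M]\!]q\big)\\
[\![MN]\!]p&=\nu q\,\big([\![M]\!]q\mid q(v).\nu x\,(\bar v\langle x,p\rangle\mid x{:=}N)\big)\\
x{:=}N&=x(s).\nu r\,\big([\![N]\!]r\mid r(w).(\bar s\langle w\rangle\mid\ !x(s').\overline{s'}\langle w\rangle)\big).
\end{aligned}
$$
The *thunk* $x{:=}N$ evaluates $N$ at the first request and remembers the result. There are three sorts: variables carry a continuation, continuations carry a value name, and value names carry a variable and a continuation. We impose no linearity on observers.

### 3.2 Operational correspondence

We describe the encoding by a machine that performs no internal evaluation. Call a name *external* if it is free in $[\![M]\!]p$ or has been received in an input action. A *configuration* consists of:

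- a finite map from handles to *targets*, each an argument task, a closure, a cell or an external name;
- a finite multiset of *requests* $(\theta,q)$;
- a finite multiset of *messages* made of external names;
- a finite set of *demanded* cells, some of which are *issued*;
- a finite multiset of *offers* $(c,w)$, and a partial map $\mathrm{ans}$ from cells to external names.

A cell is *resolved* if $\mathrm{ans}$ is defined on it. It is *ready* if it is a query or its head is resolved.

To *launch* $\theta$ with $q$ is to do two things. If the value of $\theta$ is a cell, demand all the cells of its chain. Unless $\theta$ has a direct cell as value, add the request $(\theta,q)$.

The initial configuration $S_M$ results from launching the initial task with $p$, the name attached to the initial root.

**Inputs** are always possible on every handle, with fresh names. The effect depends on the target.

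- For an argument task $\theta$, receiving $q$ launches $\theta$ with $q$.
- For a closure $k$, receiving $y_\rho,p_\rho$ for a new root $\rho$ launches $k[y_\rho,\rho]$ with $p_\rho$.
- For a cell $c$, receiving $w$ adds the offer $(c,w)$.
- For an external name $e$, receiving $\tilde e$ adds the message $\bar e\langle\tilde e\rangle$.

**Outputs.** To *emit* $e\langle\tilde b\rangle$ is to perform $\bar e(\tilde h)$ and give the fresh handles $\tilde h$ the targets $\tilde b$.

- A message may be removed and emitted.
- A request $(\theta,q)$ may be removed if the value of $\theta$ is a closure $k$ or a resolved cell $c$. This emits $q\langle k\rangle$ or $q\langle\mathrm{ans}(c)\rangle$, respectively.
- A demanded, ready, unissued cell $c$ may become issued. A query of $y$ emits $y\langle\hat c\rangle$. A call with head $c'$ emits $\mathrm{ans}(c')\langle c1,\hat c\rangle$. Here $\hat c=p_\rho$ if $c$ is direct with root $\rho$, and $\hat c=c$ otherwise.

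**Internal steps.** If there is an offer $(c,w)$ and $c$ is unresolved, a τ-step sets $\mathrm{ans}(c)=w$.

**Proposition 3.1.** $[\![M]\!]p\approx S_M$, and $[\![M]\!]p$ is image-finite up to $\approx$.

*Proof.* For each application task $\theta$, reserve names $q_\theta,x_\theta,r_\theta$ for the restrictions in its encoding. For each closure $k$, reserve $v_k$. The continuation of a root task is $p_\rho$, and
$$\mathrm{cont}(\theta0)=q_\theta,\qquad \mathrm{cont}(\theta1)=r_\theta,\qquad \mathrm{cont}(\theta2)=\mathrm{cont}(\theta).$$
The targets $\theta1$, $k$ and $c$ are represented by the names $x_\theta$, $v_k$ and $\mathrm{cont}(c)$.

To *start* a task is to run the encoding of its term at its continuation, with variables replaced by the names representing their bindings. Starting a variable sends a request. Starting a closure $k$ sends $v_k$ and installs its server. Starting an application $\theta$ starts $\theta0$ and installs a receiver at $q_\theta$.

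By inspection of the encoding, derivatives have only the following reductions.

- (a) The receiver at $q_\theta$ consumes some $u$, sends $\bar u\langle x_\theta,\mathrm{cont}(\theta)\rangle$ and installs the thunk at $x_\theta$.
- (b) The server at $v_k$ consumes such a message and starts $\theta2$, or consumes a message from a link and starts a root task.
- (c) The thunk at $x_\theta$ consumes its first request, starts $\theta1$ and installs a receiver at $r_\theta$.
- (d) The receiver at $r_\theta$ consumes some $u$, answers the first request with $u$, and installs a server at $x_\theta$.
- (e) That server answers another request with $u$.

A step (a) or (d) is *resolving* if the consumed message came through a link. Pair each derivative $P$ with the configuration $S$ obtained by replaying its visible actions and its resolving steps. Say that $\theta$ has *result* $v_k$ if its value is a closure $k$, and result $\mathrm{ans}(c)$ if its value is a resolved cell $c$.

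The following hold, by simultaneous induction on the run.

1. A task is started at most once, and only if some launched task needs it.
2. A thunk has been installed for every task in the environment of a started task, and for every argument that has a handle. If $v_k$ has been sent, its server is installed.
3. The tasks with a given continuation form a sequence $\theta,\theta2,\theta22,\dots$. If the sequence ends in a cell, all messages on that continuation come through the handle created when the cell was issued. Otherwise at most one message is ever sent on it, and it carries the result of $\theta$.
4. A request arriving through a link is answered at most once, with the result of the requested task.

Indeed, the receivers used in (a), (c) and (d) are not replicated, each step passes a continuation on in a single message or task, and each step starts a task only along an edge of the relation "needs" or in response to a launch.

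Consequently, a message on an external name is of one of three kinds: a message forwarded by a link, the unique message of a needed ready cell, or the unique answer to a request whose task has a result. By Lemma 1.1(3), every output of $P$ is therefore an output of $S$.

Inputs match in both directions because links are replicated. Once a non-direct cell $c$ has been issued, the receiver at $\mathrm{cont}(c)$ is present until it consumes a message sent through the handle of $c$. So resolving steps match exactly the τ-steps of $S$. Other reductions leave $S$ unchanged.

It remains to match the outputs of $S$. We use the following claim.

> If $\theta$ has been started and $\theta\Downarrow V$, then non-resolving reductions lead to a state in which (i) every ready cell in the chain of $V$, if $V$ is a cell, has sent its message, and (ii) the result of $\theta$, if defined, has been sent on $\mathrm{cont}(\theta)$.

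The proof is by induction on the derivation. Closures and queries send their message when started. If $\theta$ is itself a resolved cell, (ii) holds because its result was received on $\mathrm{cont}(\theta)$.

Suppose that $\theta$ is a variable bound to a task $\xi$. Use (c), if necessary, to start $\xi$, and apply the induction hypothesis. If there is a result, (d) and (e) deliver it.

Suppose that $\theta$ is an application. Apply the induction hypothesis to $\theta0$. If $\theta0$ has a result, (a) sends the message of $\theta$. If that result is some $v_k$, then (b) starts $\theta2$, and the induction hypothesis applies again.

In these arguments, a step (a) or (d) that would be resolving has already occurred, since the cell concerned is resolved. This proves the claim.

Now start the launched tasks by (b) or (c), apply the claim, and answer requests by (d) and (e). Every output enabled in $S$ is then available in $P$. Hence the pairing is a weak bisimulation.

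Finally, a configuration has finitely many weak derivatives under each action, because every τ-step resolves one of finitely many cells. ∎

## 4 Soundness, completeness and full abstraction

### 4.1 Soundness

**Lemma 4.1.** If $[\![M]\!]p$ and $[\![N]\!]p$ are contextually equivalent, they have the same traces.

*Proof.* Let $s$ be a trace of either process and let $\omega$ be fresh. Define a tester by
$$O_\varepsilon=\bar\omega,\qquad O_{h(\tilde e)\,s}=\nu\tilde e\,(\bar h\langle\tilde e\rangle\mid O_s),\qquad O_{\bar e(\tilde h)\,s}=e(\tilde h).O_s .$$
It belongs to ALπ, since the outputs in $s$ are on external names and never on handles.

Let $P$ be either encoding. After a prefix of $s$, a derivative of $P$ has the form $\nu\tilde b\,(Q\mid\prod_h h\triangleright b_h)$. Associate with it the parallel composition of $Q$ and the rest of the tester, with each $h$ replaced by $b_h$ and the private names restricted.

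An initial output of the tester is exactly the message produced by the corresponding input on a link. When the tester starts with an input, a reduction of the composition is either a τ-step of $Q$ or the output action that the tester expects. Thus $P\mid O_s$ can output on $\omega$ iff $P$ has the trace $s$. ∎

**Lemma 4.2 (Soundness).** If $S_M$ and $S_N$ have the same traces, then $U(M)=U(N)$.

*Proof.* A configuration is *settled* if it has no output, all its demanded cells are issued, and all its issued non-direct cells are resolved.

A *probe* starts from a settled configuration with one input on an argument handle or a closure handle, which launches a task $\theta$ with some $q$. Whenever a cell is then issued, the probe answers it once, on the last handle emitted, with a fresh name. The probe stops when no output is possible. The run from the initial configuration is treated in the same way.

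Cells of a chain become ready one after another, so at most one output is enabled at any time. A probe has one of three outcomes.

- If $\theta$ has no value, there is no output.
- If the value is a closure, there is one output on $q$, with that closure as target.
- If the value is a cell $c$, the unissued cells of its chain are issued in order. Then there is an output on $q$ whose target is the answer given to $c$.

In each case the final configuration is settled and is determined by the trace. So if we probe the two machines in parallel, they perform the same actions, and they have the same traces afterwards.

Let $f$ pair the cells issued by the same action. It is a bijection between the issued cells. Paired queries have the same variable. Paired calls have paired heads, because each answer is given to only one cell. The arguments of paired calls have the same handle.

Two side experiments, neither of which becomes part of the main run, give the remaining information.

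*The returned handle.* Let $h$ be the handle output on $q$. If its target is an external name $w$, the machine has the trace
$$h(y,q')\ \ \bar w(h_1,h_2)\ \ h_1(r)\ \ \bar y(h_3)\ \ h_1(r')\ \ \bar y(h_4).$$
This trace is impossible if the target is another external name.

It is also impossible if the target is a closure. In that case the output on $w$ issues a call, and the rest of its chain waits for an answer. The two inputs on $h_1$ launch the same argument and so demand a single chain. Without answers, that chain yields at most one output.

Hence, in a probe, either neither task has a value, or both values are closures with the same handle, or the values are $c$ and $f(c)$.

*Marks.* Suppose that a probe launches a root task whose value is a cell, and that it issues at least one cell. Give a second answer to the last cell issued. This causes a second output on $q$ iff the value is direct. A direct value is always issued in the probe that launches its root, by Lemma 1.1(2). So one value is direct iff the other is.

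Now enumerate the nodes of $U(M)$ that are children of top or of a λ-node, or right children of an application. Put ancestors first, and probe the nodes in this order. For a child of a λ-node, use the handle returned by its parent and the names of that child's root. For a right child, use the argument handle emitted when the parent's cell was issued. Left children are covered by the pairing of heads.

By induction, each node has the same constructor and mark in $U(M)$ and $U(N)$, and its two labels are paired by $f$. Since $f$ is a bijection, the partitions agree. ∎

### 4.2 Completeness and full abstraction

**Lemma 4.3 (Completeness).** If $U(M)=U(N)$, then $S_M\approx S_N$.

*Proof.* Each node $n$ comes from a task $\theta_n$ in $U(M)$ and a task $\theta'_n$ in $U(N)$. The labels define a bijection $f$ between the cells of the two trees. It preserves queried variables and heads, as well as directness and the roots of direct cells.

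Given a finite set of *used* roots, call a node *active* if all the roots on its path are used. Relate $S$ and $S'$ when, for some such set:

- all their demanded cells label active nodes;
- $S'$ is obtained from $S$ by applying $f$ to the cells, and by replacing each task in a request or target, which must be $\theta_n$ or its closure value for an active $n$, with its counterpart from $\theta'_n$.

The initial configurations are related. The transition rules inspect only the kind of a value, chains, queried variables and directness, so related configurations enable the same actions. Two cases introduce new nodes.

When a call is issued, choose an active node labelled by it. Its right child is active and supplies the pair of argument targets.

For an input on a closure handle associated with $n$, choose an unused child of $n$, receive the names attached to its root, and declare that root used. These names are fresh for both configurations, and the launched tasks are those of that child.

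All other fresh names can be chosen apart from the names attached to roots. The relation is therefore a bisimulation. ∎

**Theorem 4.4 (Full abstraction).** For all terms $M,N$, the following are equivalent:

1. $\mathrm{ST}(M)=\mathrm{ST}(N)$;
2. $[\![M]\!]p\approx[\![N]\!]p$;
3. $[\![M]\!]p\cong[\![N]\!]p$;
4. $[\![M]\!]p$ and $[\![N]\!]p$ are contextually equivalent;
5. $[\![M]\!]p$ and $[\![N]\!]p$ have the same traces.

*Proof.* (1)⇒(2) follows from Lemmas 2.3 and 4.3 and Proposition 3.1. (2)⇒(3) is Theorem 1.2, and (3)⇒(4) is immediate. (4)⇒(5) is Lemma 4.1. (5)⇒(1) follows from Proposition 3.1 and Lemmas 4.2 and 2.3. ∎

With Example 2.2, this shows that the induced equivalence is strictly finer than Lévy–Longo tree equality. It is decidable on terms with a β-normal form, because their sharing trees are finite and contain no $\bot$, and so can be computed.

### 4.3 Memoising variables

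The last two rows of Example 2.2 are distinguished only because an observer can count queries and answer twice. Both effects are removed by passing variables and results through thunks. Define
$$x^\flat=x,\qquad (MN)^\flat=M^\flat N^\flat,\qquad (\lambda x.B)^\flat=\lambda x.(\lambda x.I\,B^\flat)\,x .$$
For a list $\tilde x$ containing the free variables of the terms being compared, let $M^\natural=(\lambda\tilde x.I\,M^\flat)\,\tilde x$.

**Corollary 4.5.** $[\![M^\natural]\!]p\cong[\![N^\natural]\!]p$ iff $M$ and $N$ have the same reduced tree.

*Proof.* Translate addresses by replacing each letter $2$ with $221$, each root $\rho$ of a λ-node with $\rho21$, and the initial root with the address of $M^\flat$ in $M^\natural$. This map is injective and preserves roots.

By induction on derivations in both directions, a task and its translation have corresponding values. Closures and calls correspond through the address map. All queries of $y_\rho$ correspond to the single query at $\rho1$. Likewise, all queries of a free variable correspond to a single query owned by top. No cell of $M^\natural$ is direct, since every body is evaluated as the argument of $I$.

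So $\mathrm{ST}(M^\natural)$ is the reduced tree of $M$, with no marks and with one label for each variable, owned by its binder or by top. Apply Theorem 4.4. ∎

## 5 Interaction equivalence

Following [1], colour each abstraction and each application black or white. A *program* is a closed coloured term. It *converges* if its initial task has a value.

An *interaction* is an application task whose function part evaluates to an abstraction of the opposite colour. The *cost* of a convergent program is the number of distinct interactions in its derivation. Counting each task once is what makes this a call-by-need cost.

Two terms $M,N$ are *interaction equivalent* if, when they are painted black, every closing coloured context $C$ satisfies the following: $C[M]$ converges iff $C[N]$ does, and then their costs are equal.

**Theorem 5.1.** The following are equivalent:

1. $M$ and $N$ have the same reduced tree;
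2. $M$ and $N$ are interaction equivalent;
3. $[\![M^\natural]\!]p\cong[\![N^\natural]\!]p$.

By Corollary 4.5, it remains to show that (1) and (2) are equivalent.

Let $\sigma$ map roots to addresses of a program, and external variables to tasks of that program. For a task $\theta$ of $M$, we write $\theta\sigma$ for the resulting task of the program. Induction on derivations gives the following facts, to which we refer as (★).

- If $\theta$ has no value, neither has $\theta\sigma$.
- If $\theta\Downarrow V$, the evaluation of $\theta\sigma$ proceeds without interactions to that of $V\sigma$.
- If $V$ is a query of $y$, the evaluation continues with $\sigma(y)$. If $V$ is a call, it continues with the black application of $(V0)\sigma$ to $(V1)\sigma$.

### 5.1 Equal trees give equal costs

We compute the cost of $C[M]$ from $C$ and the reduced tree of $M$ alone.

Form a tree $G$ by putting a copy of the reduced tree, painted black, in each hole of $C$. Give every application of $C$ its own label, owned by the nearest enclosing λ-node or by top. Labels owned by the top of an inserted copy pass to the nearest owner above that hole. Different copies use different labels.

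An *environment* $e$ for a node assigns an *activation* to top and to each λ-node above it. An activation of a λ-node is a new token recording an environment for that node and an argument. An argument is a node together with an environment.

Evaluate $(n,e)$ as follows, using an initially empty table.

- A leaf $\bot$ diverges, and a λ-node returns $(n,e)$.
- A variable evaluates the argument recorded in the activation of its binder.
- An application with label $\ell$ and owner $o$ has *key* $(e(o),\ell)$. If the table has an entry for this key, return it. Otherwise evaluate the left child to some $(m,e')$, and create an activation of $m$ whose argument is the right child with $e$. Evaluate the child of $m$, then store and return the result. *Count* the key if $n$ and $m$ have different colours.

To compare this with the program, associate a word $w(\ell)$ with each label. For an application of $C$, it is the path from the owner. For a call of $M$, it is the word in its address, preceded by the path to the hole if the call was owned by the top of the copy.

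Give the top activation the initial address. Give a key $(\alpha,\ell)$ the address of $\alpha$ followed by $w(\ell)$. An activation created at a key gets the address of that key followed by $2$.

Each pair $(n,e)$ now denotes a task of $C[M]$. In an inserted copy, this is $\theta_n\sigma$, where $\sigma$ is read off the addresses and arguments of the activations in $e$.

Two nodes evaluated with the same key denote the same application task, up to the steps without interactions in (★). Indeed, by Lemma 1.1(1), a call mentions only its owner and ancestors of its owner, and the activation in the key determines the environment there. So table entries are correct.

By (★), the evaluator terminates iff the program converges. For one direction, use induction on the evaluator's run. For the other, use induction on the program's derivation, since each recursive evaluation corresponds to a proper subderivation. Moreover, the interactions of the program are exactly the tasks at the addresses of the counted keys.

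It remains to see that distinct keys have distinct addresses. For labels $\ell,\ell'$ with the same owner, $w$ is injective, and $w(\ell)2$ is never a prefix of $w(\ell')$. This is because a call $\theta$ has no subtask $\theta2$, and paths in $C$ use only $0$ and $1$.

Also, in a convergent run a key creates at most one activation. Re-entering a key still being evaluated would give a derivation that properly contains itself.

An address therefore splits uniquely, from the left, into a sequence of keys. The cost is thus the number of counted keys, which depends only on $G$. This proves (1)⇒(2). ∎

### 5.2 Equal costs give equal trees

Assume (2). The contexts below are white, except in the term $\checkmark$, which is the white application of a black $I$ to a white $I$. Evaluating $\checkmark$ gives $I$ at cost one.

The *recorder* of arity $m$ is
$$R_m=\lambda x_1.\big(\lambda t_1.\ \lambda x_2.\big(\lambda t_2.\cdots\lambda x_m.(\lambda t_m.\lambda s.\,s\,x_1t_1\cdots x_mt_m)\,\checkmark\cdots\big)\checkmark\big)\checkmark .$$
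Each of its first $m$ calls stores its argument $x_j$ together with a new unevaluated *token* $t_j$. A *selector* is a term $\lambda x_1t_1\ldots x_mt_m.K$.

View the unfolded trees in spine form, so that a node is $\bot$, a λ-node, or $y\,n_1\cdots n_k$. Take a finite ancestor-closed set of nodes such that the two trees have the same constructor at all proper ancestors of its members.

For each variable $y$ involved, choose an arity $m_y$. Make all these arities, and the differences between any two of them, larger than all the spine lengths involved.

Build a context of nested bindings $(\lambda X.\cdots)E$. First bind each free variable $y$ to $R_{m_y}$. Then bind a variable $X_n$ for each chosen node $n$, ancestors first:

- for the child of top, to the hole;
- for the child with root $\rho$ of a λ-node $n'$, to $X_{n'}\,R_{m_{y_\rho}}$;
- for the $j$-th argument of $n'=y\,n_1\cdots n_k$, to $X_{n'}\,I\cdots I\,(\lambda\tilde x\tilde t.x_j)$, with $m_y-k$ copies of $I$.

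By (★) and induction, $X_n$ has the value of $\theta_n\sigma$. Here $\sigma$ sends external variables to their recorders. It sends different roots to addresses inside different bindings, so it is injective on cells.

If $n=y\,n_1\cdots n_k$, this value is a recorder that has received $k$ calls. Its $j$-th token has address $a21$, where $a$ is the address under $\sigma$ of the $j$-th call of the spine.

*The underlying trees agree.* Otherwise choose a node $n$ of minimal depth at which they differ. There are three cases.

If exactly one side is $\bot$, the body $X_n$ converges on only one side.

If the sides are spines with $(y,k)\ne(y',k')$, then $d=m_y-k$ and $d'=m_{y'}-k'$ differ. Say $d<d'$. Apply $X_n$ to $d$ copies of $I$ and then to the selector $\lambda\tilde x\tilde t.\Omega$ of arity $m_y$. This diverges on the first side and converges on the second.

If one side is a spine and the other a λ-node, let
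$$D(K)=X_n\,I\cdots I\,(\lambda\tilde x\tilde t.K),$$
with $m_y-k\ge1$ copies of $I$. On the spine side, $D^j(\Omega)$ diverges, while $D^j(I)$ converges with a cost independent of $j\ge1$, because the evaluation of $X_n$ is shared. By (2), the same holds on the λ side.

On that side, the derivation for $D^j(I)$ must evaluate the innermost $K=I$, since otherwise $D^j(\Omega)$ would converge too. It therefore evaluates all $j$ enclosing occurrences of $D$. Each contains a white application of $X_n$, whose value is now a black abstraction. The cost is at least $j$, a contradiction for large $j$.

*The partitions agree.* Take two application nodes, and include their spines among the chosen nodes. Let $E_1$ and $E_2$ extract the corresponding tokens, by supplying copies of $I$ and a selector. Let $E'_1$ and $E'_2$ be the same terms with selectors that return $I$ instead.

The bodies $E_1E_2$ and $E'_1E'_2$ both converge. They perform the same interactions, except that the former also evaluates the two tokens. So their costs differ by $1$ if the two nodes have the same label, and by $2$ otherwise. By (2), this difference is the same for $M$ and $N$.

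The reduced unfolded trees are therefore equal, and Lemma 2.3 gives (1). This completes the proof of Theorem 5.1. ∎

## 6 Conclusions and future work

Sharing trees play for call-by-need the role that Lévy–Longo trees and eager trees play for the other two strategies. They characterise the standard process encoding, and in reduced form they also characterise interaction cost in pure contexts.

Our results concern the pure calculus, without recursive bindings or a sequencing operator. With sequencing, a task can interact with the observer and then return a closure of its own. Lemma 1.1(3) then fails, and a richer structure will be needed.

We have also not characterised the cost equivalences of [16], which count internal steps, or the preorders associated with Theorems 4.4 and 5.1.
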